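\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{Cor}{Corollary}[section]

\begin{document}

\title[Maxwell-Klein-Gordon in Fourier-Lebesgue spaces]{\bf A short proof of local well-posedness for the Maxwell-Klein-Gordon system in Fourier-Lebesgue spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pecher proved that the Maxwell-Klein-Gordon system on $\R^{1+3}$ in Lorenz gauge is locally well-posed for large data in $\widehat H^{s,r}$, where $1<r\le 2$ and $s>\frac{5}{2r}-\frac12$. We derive this theorem, for all $r$ at once, from one elementary convolution inequality. The Sobolev case $r=2$, which is an input of the original proof, is obtained along with the others, and no bilinear estimate is quoted. We also correct an assertion about the low frequencies of the half waves of the potential.
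\end{abstract}

\maketitle
\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnotetext{\hspace{-1.5em}{\it Mathematics Subject Classification:} 35Q61, 35L70 \\
{\it Key words and phrases:} Maxwell-Klein-Gordon, Lorenz gauge, Fourier-Lebesgue spaces, product estimates}

\section{Introduction and main results}

\noindent The unknowns of the Maxwell-Klein-Gordon system with mass $m>0$ are a field $\phi:\R^{1+3}\to\mathbb C$ and a real potential $A=(A_0,\mathbf A)=(A_0,A_1,A_2,A_3)$. The equations are
\begin{equation}\label{MKG}
\partial^\nu F_{\mu\nu}=j_\mu\,,\qquad D^{(A)}_\mu D^{(A)\mu}\phi=m^2\phi\,,
\end{equation}
where $F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu$, $D^{(A)}_\mu=\partial_\mu-iA_\mu$ and
$$ j_\mu=\im\big(\phi\,\overline{D^{(A)}_\mu\phi}\big)=\im(\phi\,\overline{\partial_\mu\phi})+A_\mu|\phi|^2\,. $$
We use the metric $\mathrm{diag}(-1,1,1,1)$ and the summation convention, with $\partial_0=\partial_t$ and $\Box=-\partial_t^2+\Delta$. In the Lorenz gauge
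\begin{equation}\label{Lor}
\partial^\mu A_\mu=0
\end{equation}
the system takes the form
\begin{equation}\label{wave}
\Box A=-j\,,\qquad(\Box-m^2)\phi=2iA^\mu\partial_\mu\phi+A^\mu A_\mu\phi\,.
\end{equation}

Throughout, $1<r\le2$, $p=r'\in[2,\infty)$ is the dual exponent, and $\|f\|_{\widehat H^{s,r}}=\|\jb\xi^s\widehat f\|_{L^p}$ with $\jb\xi=(1+|\xi|^2)^{1/2}$. We prescribe
\begin{equation}\label{data}
\phi(0)=\phi_0\in\widehat H^{s,r},\quad\partial_t\phi(0)=\phi_1\in\widehat H^{s-1,r},\quad F_{\mu\nu}(0)=F^0_{\mu\nu}\in\widehat H^{s-1,r}.
\end{equation}
The scaling exponent is $s_c=\frac3r-1$.

For $r=2$ and in Coulomb gauge, Klainerman and Machedon \cite{KM} solved the problem globally for finite energy. Local solutions were constructed by Cuccagna \cite{C} for $s>\frac34$, and by Machedon and Sterbenz \cite{MS} for small data and $s>\frac12$. Selberg and Tesfahun \cite{ST} discovered the null structure in Lorenz gauge and treated $s=1$. Pecher extended their local result to $s>\frac34$ \cite{P1,P2}, and then to $1<r\le2$ and $s>\frac5{2r}-\frac12$ \cite{P}. The distance between this bound and $s_c$ tends to zero as $r\to1$.

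The proof in \cite{P} has two parts. For $r$ near $1$, three null forms and several products are estimated separately by the integral formulas of Foschi and Klainerman \cite{FK}. The results are then interpolated with the estimates for $r=2$ from \cite{P1,P2}, which rest on the atlas of product laws of d'Ancona, Foschi and Selberg \cite{AFS2}.

We replace both parts by one inequality for convolutions on thickened cones, Lemma \ref{Lconv}. Its proof uses a volume computation, H\"older's inequality and Plancherel's theorem. It gives a product law with three conditions, Proposition \ref{Pprod}, from which all the nonlinear estimates follow by inserting exponents. The same law propagates the gauge condition directly for rough solutions. From the theory of $X^{s,b}$ spaces we quote only the linear estimate, Proposition \ref{Plin}.

Many of the ingredients are known. The $L^2$ bound inside Lemma \ref{Lconv} can be found in \cite{FK,T}. We prove it by volumes in the manner of Tao \cite{T} and Selberg \cite{S}, who also records the improvement for equal signs; for the decomposition into cubes see Klainerman and Tataru \cite{KT}. Bilinear wave estimates in Fourier-Lebesgue spaces go back to Gr\"unrock \cite{G1}, and Grigoryan and Tanguay \cite{GT} proved dyadic versions by volumes in two space dimensions. The null structure and the outline of the iteration are those of \cite{ST}. The angle estimate \cite{AFS1,S} and the hyperbolic Leibniz rule \cite{KS} are standard. What we add is the product law for the whole range of $r$, and the reduction of the theorem to it.

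We fix some notation. The multipliers $D$ and $\Lambda_m$ have the symbols $|\xi|$ and $\jb\xi_m=(m^2+|\xi|^2)^{1/2}$, and $P$ is the Fourier projection onto $|\xi|\le1$. The spaces $X^r_{s,b,\pm}$ and $X^r_{s,b}$ have the norms
$$ \|\jb\xi^s\jb{\tau\mp|\xi|}^b\widehat u\|_{L^p_{\tau\xi}}\qquad\text{and}\qquad\|\jb\xi^s\jb{|\tau|-|\xi|}^b\widehat u\|_{L^p_{\tau\xi}}\,. $$
The sign is chosen so that $X^r_{s,b,\pm}$ is adapted to $i\partial_t\pm D$. For $b\ge0$ we have $X^r_{s,b}=X^r_{s,b,+}+X^r_{s,b,-}$ and $X^r_{s,-b}\subset X^r_{s,-b,\pm}$. Replacing $\jb\xi^s$ by $|\xi|\jb\xi^{s-1}$ defines $Y^r_{s,b,\pm}$ and $Y^r_{s,b}$. Thus $u\in Y^r_{s,b}$ means that $\widehat u$ is a function and $\nabla u\in X^r_{s-1,b}$. This function is locally integrable, because $|\xi|^{-1}\in L^r_{loc}(\R^3)$. The suffix $[0,T]$ denotes the space of restrictions to $[0,T]\times\R^3$.

As in \cite{ST,P}, the data $A(0)=a$, $\partial_tA(0)=\dot a$ are tied to (\ref{data}) by
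\begin{equation}\label{comp}
\begin{gathered}
a_0=\dot a_0=0\,,\quad\partial^ka_k=0\,,\quad\partial_ia_k-\partial_ka_i=F^0_{ik}\,,\quad\dot a_k=F^0_{0k}\,,\\
\partial^kF^0_{0k}=\im(\phi_0\overline{\phi_1})\,,
\end{gathered}
\end{equation}
where $i,k\in\{1,2,3\}$. Here $a_i=(-\Delta)^{-1}\partial^kF^0_{ik}$, so that $\nabla a,\dot a\in\widehat H^{s-1,r}$.

In terms of the half waves
\begin{equation}\label{half}
\phi_\pm=\tfrac12\big(\phi\pm(i\Lambda_m)^{-1}\partial_t\phi\big)\,,\qquad A_\pm=\tfrac12\big(A\pm(iD)^{-1}\partial_tA\big)
\end{equation}
the system (\ref{wave}) becomes, with $G=A$,
\begin{equation}\label{sys}
\begin{split}
(i\partial_t\pm\Lambda_m)\phi_\pm&=\mp(2\Lambda_m)^{-1}M_G\,,\qquad M_G=2iG^\mu\partial_\mu\phi+A^\mu A_\mu\phi\,,\\
(i\partial_t\pm D)A_\pm&=\pm(2D)^{-1}j\,.
\end{split}
\end{equation}
On the right it is understood that
$$ \phi=\phi_++\phi_-\,,\quad A=A_++A_-\,,\quad\partial_t\phi=i\Lambda_m(\phi_+-\phi_-)\,,\quad\partial_tA=iD(A_+-A_-)\,. $$
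For a solution the last two expressions are the true time derivatives, as one sees by adding the equations for the two signs. To exhibit the null structure, \cite{ST} and \cite{P} rewrite $A^\mu\partial_\mu\phi$ by means of (\ref{Lor}). This amounts to taking for $G$ the field
$$ \widetilde A=\big(A_0\,,\ \mathbf A^{df}+\Delta^{-1}\nabla\partial_tA_0\big)=A-\big(0,\Delta^{-1}\nabla\partial^\mu A_\mu\big)\,, $$
where $\mathbf A^{df}$ is the divergence-free part of $\mathbf A$. We allow both choices. Finally, $A^{hom}_\pm=e^{\pm itD}A_\pm(0)$ and $A^{inh}_\pm=A_\pm-A^{hom}_\pm$.

In the following statements the data satisfy (\ref{data}) and (\ref{comp}), $\delta>0$ is arbitrary, and
\begin{equation}\label{par}
s=\frac5{2r}-\frac12+\delta\,,\quad l=\frac3r-1+\delta\,,\quad b=\frac1r+\epsilon\,,\quad0<\epsilon<\min\Big(\frac\delta2,\frac1{4p}\Big).
\end{equation}

\begin{theorem}\label{T1}
There is $T>0$, depending on the data only through $\|\phi_\pm(0)\|_{\widehat H^{s,r}}$ and $\|\nabla A_\pm(0)\|_{\widehat H^{l-1,r}}$, such that for $G=A$ and for $G=\widetilde A$ the Cauchy problem for (\ref{sys}) has exactly one solution with $A$ real and
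$$ \phi_\pm\in X^r_{s,b,\pm}[0,T]\,,\qquad A^{hom}_\pm,\,A^{inh}_\pm\in Y^r_{l,1-\epsilon,\pm}[0,T]\,. $$
The two solutions coincide and satisfy (\ref{Lor}). Moreover
\begin{equation}\label{inh}
A^*_\pm:=(1-P)A^{inh}_\pm+\tfrac12P(A^{inh}_++A^{inh}_-)\in X^r_{l,1-\epsilon,\pm}[0,T]\,,
\end{equation}
and if $r>\frac32$, then also $A^{inh}_\pm\in X^r_{l,1-\epsilon,\pm}[0,T]$.
\end{theorem}

\begin{theorem}\label{T2}
For this solution $F_{\mu\nu}\in X^r_{s-1,b}[0,T]$ and $\nabla F_{\mu\nu},\,\partial_tF_{\mu\nu}\in X^r_{s-2,b}[0,T]$.
\end{theorem}

\begin{theorem}\label{T3}
The problem (\ref{MKG}), (\ref{Lor}), (\ref{data}), (\ref{comp}) has a solution on $[0,T]$ with
\begin{gather*}
\phi\in X^r_{s,b,+}[0,T]+X^r_{s,b,-}[0,T]\,,\qquad\partial_t\phi\in X^r_{s-1,b,+}[0,T]+X^r_{s-1,b,-}[0,T]\,,\\
\nabla F_{\mu\nu},\,\partial_tF_{\mu\nu}\in X^r_{s-2,b}[0,T]\,,\qquad A=A^{hom}_++A^{hom}_-+A^*_++A^*_-\,,
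\end{gather*}
where $\nabla A^{hom}_\pm\in X^r_{l-1,1-\epsilon,\pm}[0,T]$ and $A^*_\pm\in X^r_{l,1-\epsilon,\pm}[0,T]$. It is the only solution with $\phi$ and $\partial_t\phi$ in these spaces and $A\in Y^r_{l,b}[0,T]$.
\end{theorem}

H\"older's inequality in $\tau$ gives $X^r_{s,b}\subset C^0(\R,\widehat H^{s,r})$ for $b>\frac1r$. Hence we obtain:

\begin{Cor}
$(\phi,\partial_t\phi,F,\partial_tF)$ is continuous on $[0,T]$ with values in $\widehat H^{s,r}\times\widehat H^{s-1,r}\times\widehat H^{s-1,r}\times\widehat H^{s-2,r}$.
\end{Cor}

\noindent{\bf Remark:} These are Theorems 1.1--1.3 of \cite{P}, with one correction. Theorem 1.1 of \cite{P} asserts $A^{inh}_\pm\in X^r_{l,1-\epsilon,\pm}[0,T]$ for all $r$. For $r\le\frac32$ this is false, as we show by an example after the proof of Theorem \ref{T1}. The cause is the factor $D^{-1}$ in (\ref{half}), whose singularity cancels in the sum $A^{inh}_++A^{inh}_-=A^*_++A^*_-$. The potential therefore has a decomposition with the regularity stated in \cite[Theorem 1.3]{P} for every $r$.
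\medskip

We shall use the following linear estimate of Gr\"unrock \cite[Section 2.2]{G}. It is proved at fixed $\xi$, so that smoothness of the phase plays no role.

\begin{prop}\label{Plin}
Let $\omega(\xi)$ be $\pm|\xi|$, $\pm\jb\xi_m$ or $0$, and define $X^r_{s,b,\omega}$ by the weight $\jb\xi^s\jb{\tau-\omega(\xi)}^b$. Let $s\in\R$, $-\frac1p<b'\le0$, $\frac1r<b\le1+b'$ and $0<T\le1$. Then the solution of $\partial_tu-i\omega(-i\nabla)u=f$ satisfies
$$ \|u\|_{X^r_{s,b,\omega}[0,T]}\lesssim\|u(0)\|_{\widehat H^{s,r}}+T^{1+b'-b}\|f\|_{X^r_{s,b',\omega}[0,T]}\,. $$
\end{prop}

Since $\jb\xi_m-|\xi|$ is bounded, both $\pm|\xi|$ and $\pm\jb\xi_m$ give the space $X^r_{s,b,\pm}$.

\section{Estimates for the nonlinearities}

We write $\zeta=(\tau,\xi)$. In a convolution, $\zeta_1$ and $\zeta_2$ are the frequencies of the factors and $\zeta_0=\zeta_1+\zeta_2$. For $k=0,1,2$ let $N_k\in\{1,2,4,\dots\}$ and $1\le L_k\le\infty$, with $L_1<\infty$. Put
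\begin{gather*}
K_k=\{\zeta:\ N_k\le\jb\xi<2N_k\,,\ ||\tau|-|\xi||\le L_k\}\,,\\
n=\min(N_0,N_1,N_2)\,,\qquad\rho_0=\frac{\min(N_0,N_1)}n\,,\qquad\rho_2=\frac{\min(N_1,N_2)}n\,.
\end{gather*}
We assume that the two largest $N_k$ are comparable, since otherwise $K_1+K_2$ does not meet $K_0$.

\begin{lemma}\label{Lvol}
Let $\zeta\in\R^{1+3}$, let $Q\subset\R^3$ be a cube of side $d$, and let $E$ be the set of all $\zeta_1\in K_1$ with $\zeta_2=\zeta-\zeta_1\in K_2$ and $\xi_1\in Q$. Then
\begin{equation}\label{vol}
|E|\lesssim\min\big(d^3L_1\,,\ |\xi|^{-1}dN_1N_2L_1L_2\big)\,.
\end{equation}
If $\jb\xi\ll N_1$, the part of $E$ where $\tau_1\tau_2\ge0$ has measure $O(d^2L_1L_2)$.
\end{lemma}

\begin{proof}
The first bound follows by integrating in $\tau_1$ first. For the second, use as coordinates $y_1=|\xi_1|$, $y_2=|\xi-\xi_1|$ and the angle $\vartheta$ about the axis $\R\xi$. By the law of cosines, $d\xi_1=|\xi|^{-1}y_1y_2\,dy_1dy_2d\vartheta$. On $E$ the variable $y_1$ lies in an interval of length $O(d)$. Given $y_1$, the variable $\tau_1$ lies in a set of measure $O(L_1)$. Given $\tau_1$, the variable $y_2$ lies in an interval of length $2L_2$. This proves (\ref{vol}).

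If $\tau_1\tau_2\ge0$, then $y_1+y_2=|\tau|+O(L_1+L_2)$. When $\xi_1$ moves outwards on a ray from the origin and $y_1\ge|\xi|$, the sum $y_1+y_2$ grows at least at unit rate. The rays which meet $Q\cap\{y_1\sim N_1\}$ fill a solid angle $O(d^2/N_1^2)$. Hence $\xi_1$ lies in a set of measure $O(d^2\max(L_1,L_2))$. Given $\xi_1$, the variable $\tau_1$ lies in a set of measure $O(\min(L_1,L_2))$.
\end{proof}

\begin{lemma}\label{Lconv}
Let $0\le\alpha\le\frac1p$ and $0\le\gamma\le\frac1r-\alpha$. If $f_1,f_2\ge0$ are supported in $K_1,K_2$, then, with the convention $\infty^0=1$,
\begin{equation}\label{conv}
\|f_1*f_2\|_{L^p(K_0)}\lesssim n^{\frac3r-\alpha-\gamma}\rho_0^\alpha\,\rho_2^\kappa\,L_0^\alpha L_1^{\frac1r}L_2^\gamma\,\|f_1\|_{L^p}\|f_2\|_{L^p}\,.
\end{equation}
Here one can take
\begin{itemize}
\item[(i)] $\kappa=\frac5r-2$ in all cases,
\item[(ii)] $\kappa=\frac6r-3$ if $\gamma=0$,
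\item[(iii)] $\kappa=\frac4r-2$ if $(\alpha,\gamma)=(0,\frac1r)$ and both supports lie in $\{\tau\ge0\}$ or both in $\{\tau\le0\}$.
\end{itemize}
For either one of the indices $k=1,2$ one may replace $\|f_k\|_{L^p}$ by $\||\xi|\jb\xi^{-1}f_k\|_{L^p}$.
\end{lemma}

\begin{proof}
Let $V=\sup_{K_0}\chi_{K_1}*\chi_{K_2}$, and let $C$ be the norm of convolution as a map $L^2(K_1)\times L^2(K_2)\to L^2(K_0)$. By H\"older's inequality
$$ f_1*f_2\le V^{1-\frac2p}\big(f_1^{p/2}*f_2^{p/2}\big)^{\frac2p}\quad\text{on }K_0\,, $$
so the best constant in (\ref{conv}) is at most $V^{1-2/p}C^{2/p}$. We claim that
\begin{equation}\label{VC}
V\lesssim\rho_2^3\,n^3L_1\min\Big(1,\frac{L_2}n\Big)\,,\qquad C^2\lesssim n^3L_1\min\Big(1,\frac{\rho_2L_2}n,\frac{\rho_0L_0}n\Big)\,.
\end{equation}

The bound for $V$ is (\ref{vol}) with $d\sim\min(N_1,N_2)=\rho_2n$. Indeed, if $N_0=1$, the first term in (\ref{vol}) suffices. Otherwise $|\xi|\sim N_0$ and $N_1N_2/N_0\sim d^2/n$.

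The trilinear form dual to convolution shows that $C$ is unchanged when $K_0$ and $K_2$ are interchanged, because $K_1=-K_1$. So it is enough to prove the bound for $C$ without the third entry of the minimum. The Cauchy-Schwarz inequality gives $C^2\le V$, which settles the case $\rho_2\lesssim1$.

Let $\rho_2\gg1$, so that $n=N_0\ll N_1\sim N_2$, and let $0\le g_k\in L^2(K_k)$. Tile $\R^3$ by cubes $Q$ of side $n$. Let $g_1^Q$ be the restriction of $g_1$ to $\xi_1\in Q$, and $g_2^Q$ that of $g_2$ to $-\xi_2\in5Q$, the concentric cube of side $5n$. Then $g_1*g_2=\sum_Qg_1^Q*g_2^Q$ on $K_0$. Replacing $g_2^Q(\zeta)$ by $g_2^Q(-\zeta)$ conjugates its inverse Fourier transform, so by Plancherel's theorem it does not change $\|g_1^Q*g_2^Q\|_{L^2(\R^4)}$. After this reflection the convolution is supported in $|\xi|\sim N_1$. Cauchy-Schwarz and (\ref{vol}) with $d=n$ now give
$$ \|g_1^Q*g_2^Q\|_{L^2}^2\lesssim\min(n^3L_1\,,\ nN_2L_1L_2)\,\|g_1^Q\|_{L^2}^2\|g_2^Q\|_{L^2}^2\,. $$
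Since $N_2\sim\rho_2n$ and $\sum_Q\|g_1^Q\|_{L^2}\|g_2^Q\|_{L^2}\lesssim\|g_1\|_{L^2}\|g_2\|_{L^2}$, this proves (\ref{VC}).

With $x=\min(1,L_2/n)$ we conclude that
$$ V^{1-\frac2p}C^{\frac2p}\lesssim(n^3L_1)^{\frac1r}\rho_2^{\frac6r-3}\Big(\frac{\rho_0L_0}n\Big)^\alpha x^{1-\frac2p}\min(1,\rho_2x)^{\frac1p-\alpha}\,. $$
Bounding the last two factors by $1$ gives (ii). Bounding them by $\rho_2^{1/p}x^{1/r-\alpha}\le\rho_2^{1/p}(L_2/n)^\gamma$ gives (i).

In (iii) we may assume $\rho_2\gg1$, and we intersect $K_1$ and $K_2$ with the given half space. The last assertion of Lemma \ref{Lvol} gives $V\lesssim\rho_2^2n^2L_1L_2$. Applied to the cubes $Q$, without reflection, it gives $C^2\lesssim n^2L_1L_2$. This proves (iii).

The final statement needs a proof only if $N_k=1$. Then $n=1$, and the constant in (\ref{conv}) is at least $L_1^{1/r}$. By Young's inequality $\|f_1*f_2\|_{L^p}$ is bounded both by $\|f_1\|_{L^1}\|f_2\|_{L^p}$ and by $\|f_1\|_{L^p_\xi L^1_\tau}\|f_2\|_{L^1_\xi L^p_\tau}$. Use the first bound for $k=1$ and the second for $k=2$, and apply H\"older's inequality together with $|\xi|^{-1}\in L^r_{loc}$.
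\end{proof}

We write $Z_1\cdot Z_2\hookrightarrow Z_0$ for the estimate $\|uv\|_{Z_0}\lesssim\|u\|_{Z_1}\|v\|_{Z_2}$. All our norms depend only on the modulus of the Fourier transform, so such an estimate also controls $|\widehat u|*|\widehat v|$.

\begin{prop}\label{Pprod}
Let $b>\frac1r$.

\noindent{\rm(a)} Let $0\le\alpha\le\frac1p$ and $\gamma\ge0$. Then $X^r_{s_1,b}\cdot X^r_{s_2,\gamma}\hookrightarrow X^r_{s_0,-\alpha}$ if
$$ s_0\le\min(s_1-\alpha,s_2)\,,\quad s_1+s_2-s_0>\max\Big(\frac2r,\frac3r-\alpha-\gamma\Big)\,,\quad s_1+s_2>\frac5r-2\,. $$
For $\gamma=0$ the last condition can be relaxed to $s_1+s_2>\frac6r-3$.

\noindent{\rm(b)} We have $X^r_{s_1,b}\cdot X^r_{s_2,b}\hookrightarrow X^r_{s_0,b}$ if
$$ s_0\le\min(s_1,s_2)\,,\qquad s_1+s_2-s_0>\frac2r+b\,,\qquad s_1+s_2>\frac4r-2+b\,. $$
In both parts either one of the two factors may be taken in $Y^r$ instead of $X^r$.
\end{prop}

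\begin{proof}
Let $\widehat u,\widehat v\ge0$, and let a subscript $N$ denote the part with $N\le\jb\xi<2N$.

(a) We may assume $\gamma\le\frac1r-\alpha$. Decompose $u$, $v$ and $uv$ dyadically according to the size of $\jb{|\tau|-|\xi|}$. If $\gamma=0$, leave $v$ undecomposed and take $L_2=\infty$. If $\alpha=0$, do the same for $uv$ and $L_0$. Apply Lemma \ref{Lconv} with those of $\alpha,\gamma$ which are positive slightly decreased. The sums over the $L_k$ are then geometric, and we obtain
\begin{equation}\label{block}
\|(u_{N_1}v_{N_2})_{N_0}\|_{X^r_{s_0,-\alpha}}\lesssim\frac{N_0^{s_0}\,n^c\rho_0^\alpha\rho_2^\kappa}{N_1^{s_1}N_2^{s_2}}\,\|u_{N_1}\|_{X^r_{s_1,b}}\|v_{N_2}\|_{X^r_{s_2,\gamma}}
\end{equation}
with $\kappa<s_1+s_2$ and $\eta:=s_1+s_2-s_0-c>0$. Let $N=\max N_k$. The fraction in (\ref{block}) is comparable to $n^{-\eta}(n/N)^q$, where
$$ q=\begin{cases}s_2-s_0\ge0&\text{if }n=N_1\,,\\ s_1-s_0-\alpha\ge0&\text{if }n=N_2\,,\\ s_1+s_2-\kappa>0&\text{if }n=N_0\,.\end{cases} $$
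Fix $n$. In the first two cases $N_0$ is comparable to the frequency of the higher factor, so the pieces can be summed in $\ell^p$. In the third case the sum over $N$ is geometric. Finally $\sum_nn^{-\eta}<\infty$.

(b) We may assume that $\tau_1$ and $\tau_2$ have fixed signs $\pm_1$ and $\pm_2$. With $h=\pm_1|\xi_1|\pm_2|\xi_2|$ we have
$$ \jb{|\tau_0|-|\xi_0|}^b\lesssim\jb{|\tau_1|-|\xi_1|}^b+\jb{|\tau_2|-|\xi_2|}^b+\big||h|-|\xi_0|\big|^b\,. $$
The first two terms are covered by (a) with $\alpha=\gamma=0$. Both $|h|$ and $|\xi_0|$ lie between $||\xi_1|-|\xi_2||$ and $|\xi_1|+|\xi_2|$, so the third term is $O(\rho_2^bn^b)$. For opposite signs it is $O(n^b)$, since then also $|h|\le|\xi_0|$. Apply Lemma \ref{Lconv} with $(\alpha,\gamma)=(0,\frac1r)$, using (iii) for equal and (i) for opposite signs. The contribution of the third term is then bounded by the right side of (\ref{block}) with $\alpha=0$, $\gamma=b$, $c=\frac2r+b$ and $\kappa=\frac4r-2+b$. We sum as before.

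The statement about $Y^r$ follows from the last sentence of Lemma \ref{Lconv}.
\end{proof}

From now on the exponents are those of (\ref{par}), and $\beta=\frac1p-2\epsilon$. Then $b+\beta=1-\epsilon$ and $s-l=\frac1{2p}<\beta<\frac12$. The three conditions of Proposition \ref{Pprod} will follow, in their order, from the three lines
\begin{gather}
s-1+\beta\le s-\beta\le l\le s\,,\label{F1}\\
l+\beta=\tfrac2r+\delta-2\epsilon>\tfrac2r\,,\qquad2s-l=\tfrac2r+\delta\,,\qquad l+1=\tfrac3r+\delta>\tfrac2r+b\,,\label{F2}\\
2s-1=\tfrac5r-2+2\delta>\tfrac4r-2+b\,,\qquad2l-1=\tfrac6r-3+2\delta\,.\label{F3}
\end{gather}

\begin{Cor}\label{Cprod}
We have
\begin{align}
X^r_{s,b}\cdot X^r_{s-1,b}&\hookrightarrow X^r_{l-1,0}\cap X^r_{s-2,b}\,,&X^r_{s,b}\cdot X^r_{s,b}&\hookrightarrow X^r_{l,0}\,,\label{P1}\\
Y^r_{l,b}\cdot X^r_{s,b}&\hookrightarrow X^r_{s-\beta,0}\cap X^r_{s-1,b}\,,&Y^r_{l,b}\cdot X^r_{s-\beta,0}&\hookrightarrow X^r_{s-1,-\beta}\,,\label{P2}\\
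Y^r_{l,b}\cdot X^r_{l-1,0}&\hookrightarrow X^r_{l-2,0}\,,&X^r_{l-1,b}\cdot X^r_{l,0}&\hookrightarrow X^r_{l-2,0}\,.\label{P3}
\end{align}
\end{Cor}

\begin{proof}
The first condition holds by (\ref{F1}). The values of $s_1+s_2-s_0$ are $2s-l$, $s+1$, $2s-l$ in (\ref{P1}), they are $l+\beta$, $l+1$, $l+1-\beta$ in (\ref{P2}), and both are $l+1$ in (\ref{P3}). These suffice by (\ref{F2}). Finally, $s_1+s_2\ge2s-1$ in (\ref{P1}) and (\ref{P2}), while $s_1+s_2=2l-1$ and $\gamma=0$ in (\ref{P3}). So (\ref{F3}) gives the third condition.
\end{proof}

We turn to the null forms. Let $e^\pm(\xi)=(1,\pm\xi/|\xi|)$. Given signs $\pm_0,\pm_1,\pm_2$, put $e^{(k)}=e^{\pm_k}(\xi_k)$, and define $B_0$ and $B_1$ by
$$ \widehat{B_k(u,v)}(\zeta_0)=\int\big(1+|\xi_2|\,|e^{(k)}-e^{(2)}|\big)\,|\widehat u(\zeta_1)|\,|\widehat v(\zeta_2)|\,d\zeta_1\,. $$

\begin{lemma}\label{Lnull}
For all signs,
\begin{align*}
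\|B_1(u,v)\|_{X^r_{s-1,-\beta,\pm_0}}&\lesssim\|u\|_{Y^r_{l,1-\epsilon,\pm_1}}\|v\|_{X^r_{s,b,\pm_2}}\,,\\
\|B_0(u,v)\|_{X^r_{s-1,-\beta,\pm_0}}&\lesssim\|u\|_{X^r_{s,b,\pm_1}}\|v\|_{X^r_{s,b,\pm_2}}\,.
\end{align*}
\end{lemma}

\begin{proof}
Let $\sigma_k=\jb{\tau_k\mp_k|\xi_k|}$ and $\sigma=\max(\sigma_0,\sigma_1,\sigma_2)$. The number $h=\pm_1|\xi_1|\pm_2|\xi_2|$ differs from $\pm_0|\xi_0|$ by at most $3\sigma$. Therefore
$$ |\xi_1||\xi_2|\,|e^{(1)}-e^{(2)}|^2=\big|h^2-|\xi_0|^2\big|\le6\sigma(|\xi_1|+|\xi_2|)\,. $$
Writing $\zeta_1=\zeta_0+(-\zeta_2)$ and reversing $\pm_2$, we get the same bound with the index $0$ in place of $1$. Since $|e^{(k)}-e^{(2)}|\le2$ and $2\beta\le1$, it follows that
$$ 1+|\xi_2|\,|e^{(k)}-e^{(2)}|\lesssim\jb{\xi_2}\big(\jb{\xi_k}^{-\beta}+\jb{\xi_2}^{-\beta}\big)\sigma^\beta\,,\qquad k=0,1\,. $$
This reduces the lemma to product estimates in which $(s_0,s_1,s_2)$ is
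\begin{align*}
&(s-1,\,l+\beta,\,s-1)\quad\text{or}\quad(s-1,\,l,\,s-1+\beta)&&\text{for }B_1\,,\\
&(s-1-\beta,\,s,\,s-1)\quad\text{or}\quad(s-1,\,s,\,s-1+\beta)&&\text{for }B_0\,.
\end{align*}
By (\ref{F1}) and (\ref{F2}), all four triples satisfy
$$ s_0\le\min(s_1-\beta,s_2)\,,\qquad s_1+s_2-s_0\ge l+\beta>\tfrac2r\,,\qquad s_1+s_2\ge2s-1\,. $$
So Proposition \ref{Pprod}(a) applies with $(\alpha,\gamma)=(0,b)$ where $\sigma=\sigma_0$, and with $(\alpha,\gamma)=(\beta,b-\beta)$ where $\sigma=\sigma_2$.

It remains to consider $\sigma=\sigma_1$. In $B_1$ the factor $u$ retains the exponent $1-\epsilon-\beta=b$, so we can use $(\alpha,\gamma)=(0,b)$. The triples for $B_0$ also satisfy $s_0\le s_2-\beta$, so there we can interchange the factors and use $(\alpha,\gamma)=(\beta,b-\beta)$.
\end{proof}

Below we regard $e^\pm$ also as a Fourier multiplier, and $(e\wedge j)_{\mu\nu}=e_\mu j_\nu-e_\nu j_\mu$.

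\begin{lemma}\label{Lnon}
Let $R=\sum_\pm(\|\phi_\pm\|_{X^r_{s,b,\pm}}+\|A_\pm\|_{Y^r_{l,1-\epsilon,\pm}})$. With the conventions of (\ref{sys}),
\begin{align}
\|M_{\widetilde A}\|_{X^r_{s-1,-\beta,\pm}}+\|j\|_{X^r_{l-1,0}}&\lesssim R^2+R^3\,,\label{N1}\\
\|e^\pm\wedge j\|_{X^r_{s-1,-\beta,\pm}}+\|j\|_{X^r_{s-2,b}}&\lesssim R^2+R^3\,.\label{N2}
\end{align}
On the ball of radius $R$ these maps have Lipschitz constant $O(R+R^2)$.
\end{lemma}

\begin{proof}
By (\ref{P2}), $A\phi\in X^r_{s-1,b}$. Both bounds for $j=\im(\phi\overline{\partial\phi})+\overline\phi(A\phi)$ therefore follow from (\ref{P1}). Also $A\phi\in X^r_{s-\beta,0}$, and $X^r_{s,b}\subset Y^r_{l,b}$. So the last estimate in (\ref{P2}) bounds the cubic terms $A^\mu(A_\mu\phi)$ and $\overline\phi(A\phi)$ in $X^r_{s-1,-\beta}$.

For the quadratic terms, note that $\partial\phi=\sum_\pm(\pm i\Lambda_m,\nabla)\phi_\pm$, and that the symbol of $(\pm i\Lambda_m,\nabla)$ is
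\begin{equation}\label{symb}
\pm i|\xi|\,e^\pm(\xi)+O(1)\,.
\end{equation}
We have $\widetilde A=\widetilde A_++\widetilde A_-$ with $\widetilde A_\pm=e^\pm A_{0,\pm}+(0,\mathbf A^{df}_\pm)$. The Fourier transform of $\widetilde A_\pm$ is Minkowski orthogonal to the null vector $e^\pm(\xi)$. In the interaction of $\widetilde A_{\pm_1}$ with $\phi_{\pm_2}$ we may therefore replace $e^{(2)}$ by $e^{(2)}-e^{(1)}$. Thus $\widetilde A^\mu\partial_\mu\phi$ is dominated on the Fourier side by the forms $B_1(A_{\pm_1},\phi_{\pm_2})$.

Next, $\im(\phi\overline{\partial\phi})$ is a linear combination of terms $u\,(\pm_2i\Lambda_m,\nabla)v$ with $u\in\{\phi_{\pm_1},\overline{\phi_{\mp_1}}\}\subset X^r_{s,b,\pm_1}$ and $v\in\{\phi_{\pm_2},\overline{\phi_{\mp_2}}\}\subset X^r_{s,b,\pm_2}$. By (\ref{symb}) and $|e^{(0)}\wedge e^{(2)}|\lesssim|e^{(0)}-e^{(2)}|$, the wedge product of $e^{\pm_0}$ with such a term is dominated by $B_0(u,v)$.

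Lemma \ref{Lnull} now gives (\ref{N1}) and (\ref{N2}). All these bounds are multilinear over $\R$, so they apply to differences as well.
\end{proof}

\section{Proof of the Theorems}

We first comment on the meaning of the products. Let $S_N$ be the multiplier $\psi(\xi/N)$, where $\psi\in C_0^\infty$ is real and even and $\psi(0)=1$. By the estimates above, each product is the limit of the classical products obtained by applying $S_N$ to every factor. Its restriction to $[0,T]$ therefore depends only on the restrictions of the factors, and the estimates carry over to the restriction spaces.

Since $l>\frac3r-1$, H\"older's inequality gives $\widehat H^{l,r}\subset H^{1/2}$ and $\widehat H^{l-1,r}\subset H^{-1/2}$. For $f\in H^{1/2}$ and $g\in H^{-1/2}$ the function $\widehat{fg}$ is continuous, and
\begin{equation}\label{fixed}
|\widehat{fg}(\xi)|\lesssim\jb\xi^{1/2}\|f\|_{H^{1/2}}\|g\|_{H^{-1/2}}\,.
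\end{equation}
For $u\in Y^r_{l,b}$ the spatial Fourier transform of $Pu$ is continuous in $t$ with values in $L^1$. Hence $Y^r_{l,b}\cdot X^r_{l-1,b}\subset C^0(\R,H^{-3})$. As $\partial\phi$ and $A\phi$ lie in $X^r_{s-1,b}$, both $j$ and $M_G$ are continuous in $t$ with values in $H^{-3}$.

\begin{proof}[Proof of Theorem \ref{T1}]
{\bf Step 1: the system with $G=\widetilde A$.}
Apply Proposition \ref{Plin} to $\phi_\pm$ with the exponents $(b,-\beta)$, and to $DA_\pm$ with the exponents $(1-\epsilon,0)$. In both cases the gain is $T^\epsilon$. Let $R_0$ be the sum of the norms of the data named in the theorem. By (\ref{N1}), the Duhamel map sends the ball of radius $R$ in the product of the spaces $X^r_{s,b,\pm}[0,T]$ and $Y^r_{l,1-\epsilon,\pm}[0,T]$ into the ball of radius
$$ C_0R_0+C_0T^\epsilon(R^2+R^3)\,, $$
with Lipschitz constant $O(T^\epsilon(R+R^2))$. For $R=2C_0R_0$ and small $T=T(R_0)$ it is a contraction. It preserves the condition $A_-=\overline{A_+}$, so $A$ is real at the fixed point. The Lipschitz bound on successive short intervals gives uniqueness without restriction on the size of the solution or on $T$.
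\smallskip

\noindent{\bf Step 2: the gauge condition.}
Consider any solution in the stated class, with $G=A$ or $G=\widetilde A$. It satisfies $\Box A=-j$ and $(\Box-m^2)\phi=M_G$. Put $w=\partial^\mu A_\mu\in X^r_{l-1,b}[0,T]$. We claim that
\begin{equation}\label{weq}
\Box w=-\partial^\mu j_\mu=-w|\phi|^2-(A-G)^\mu\partial_\mu|\phi|^2\,.
\end{equation}
Indeed, $S_N\phi$ is of class $C^2$, and
$$ \partial^\mu\im\big(S_N\phi\,\overline{\partial_\mu S_N\phi}\big)=\im\big(S_N\phi\,\overline{S_NM_G}\big)\,. $$
Here $M_G$ is a sum of products $uv$ with $u\in Y^r_{l,b}$ and $v\in X^r_{s-1,b}$. By (\ref{P1}) and (\ref{P3}), $|\widehat{\overline u}|*(|\widehat\phi|*|\widehat{\overline v}|)$ is the Fourier transform of an element of $X^r_{l-2,0}$. We can therefore let $N\to\infty$ by dominated convergence. Since $A$ and $G$ are real, this yields
$$ \partial^\mu\im(\phi\overline{\partial_\mu\phi})=\im\big(-2iG^\mu\,\phi\overline{\partial_\mu\phi}+A^\mu A_\mu|\phi|^2\big)=-G^\mu\partial_\mu|\phi|^2\,. $$
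The Leibniz rule $\partial^\mu(A_\mu|\phi|^2)=w|\phi|^2+A^\mu\partial_\mu|\phi|^2$ holds for $S_NA$ and $S_N\phi$, and it passes to the limit by Corollary \ref{Cprod}. Adding the two identities gives (\ref{weq}).

From $\Box A_0=-j_0$ we get $\partial_tw=\partial^kF_{0k}-j_0$. Hence $\partial_tw$ is continuous in time, and $w(0)=\partial_tw(0)=0$ by (\ref{comp}). Moreover $A-G$ is $0$ or $(0,\Delta^{-1}\nabla w)$, so $\|A-G\|_{Y^r_{l,b}}\lesssim\|w\|_{X^r_{l-1,b}}$. Apply Proposition \ref{Plin} to $w\pm(i\Lambda_m)^{-1}\partial_tw$, and then use (\ref{weq}), (\ref{P1}) and (\ref{P3}). With $R$ the norm of the solution, we find for small $T'$ that
$$ \|w\|_{X^r_{l-1,b}[0,T']}\lesssim T'^{\,\epsilon}\|(\Box-m^2)w\|_{X^r_{l-2,0}[0,T']}\lesssim T'^{\,\epsilon}(1+R^2)\|w\|_{X^r_{l-1,b}[0,T']}\,. $$
So $w=0$ on an interval whose length depends only on $R$, and by repetition on $[0,T]$. Thus (\ref{Lor}) holds, $\widetilde A=A$, and the two systems have the same solutions.
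\smallskip

\noindent{\bf Step 3: low frequencies.}
On $|\xi|>1$ the norms of $X^r$ and $Y^r$ are equivalent. On $|\xi|\le1$ we have $\jb{\tau\mp|\xi|}\sim\jb\tau$. The function $P(A^{inh}_++A^{inh}_-)$ vanishes at $t=0$, and its time derivative $iDP(A^{inh}_+-A^{inh}_-)$ belongs to $X^r_{l,0}[0,T]$. Proposition \ref{Plin} with $\omega=0$ gives (\ref{inh}).

Apply (\ref{fixed}) to $\phi$ and $\overline{D^{(A)}\phi}$. It shows that the spatial Fourier transform $\widehat j(t,\xi)$ is continuous on $[0,T]\times\R^3$. If $r>\frac32$, then $|\xi|^{-1}\in L^p_{loc}$, so $\chi_{[0,T]}PD^{-1}j\in X^r_{l,0}$ by the Hausdorff-Young inequality in $t$. Proposition \ref{Plin} now gives $PA^{inh}_\pm\in X^r_{l,1-\epsilon,\pm}[0,T]$.
\end{proof}

\noindent{\bf Remark:} The contraction also gives locally Lipschitz dependence on the data. The condition $r>\frac32$ in the last assertion cannot be removed. Take $\phi_0=e^{ix^1-|x|^2}$, $\phi_1=0$, $F^0=0$ and $a=\dot a=0$. Then (\ref{comp}) holds and $j_1(0)=-|\phi_0|^2$. By Duhamel's formula and the continuity of $\widehat j$,
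$$ \lim_{\xi\to0}|\xi|\,\widehat{A^{inh}_{1,\pm}}(t,\xi)=\mp\frac i2\int_0^t\widehat{j_1}(t',0)\,dt'\ne0 $$
for small $t>0$. If $r\le\frac32$, then $|\xi|^{-1}\notin L^p_{loc}$, and so $A^{inh}_{1,\pm}(t)\notin\widehat H^{l,r}$.

\begin{proof}[Proof of Theorem \ref{T2}]
Since $\partial_\mu A=\sum_\pm\pm iD\,e^\pm_\mu A_\pm$, we have $F=F_++F_-$ with $F_\pm=\pm iD\,e^\pm\wedge A_\pm$. By (\ref{sys}) and $\nabla a,\dot a\in\widehat H^{s-1,r}$,
$$ (i\partial_t\pm D)F_\pm=\tfrac i2\,e^\pm\wedge j\,,\qquad F_\pm(0)\in\widehat H^{s-1,r}\,. $$
Proposition \ref{Plin} and (\ref{N2}) give $F_\pm\in X^r_{s-1,b,\pm}[0,T]$. This proves the claims for $F$ and $\nabla F$. By $\Box A=-j$, (\ref{Lor}) and the definition of $F$,
$$ \partial_tF_{0k}=j_k-\partial^iF_{ki}\,,\qquad\partial_tF_{ik}=\partial_iF_{0k}-\partial_kF_{0i}\,. $$
The claim for $\partial_tF$ now follows from the bound for $j$ in (\ref{N2}).
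\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The solution of Theorem \ref{T1} satisfies (\ref{wave}) and (\ref{Lor}), hence (\ref{MKG}). It attains the data by (\ref{comp}), and it has the stated regularity by Theorems \ref{T1} and \ref{T2}.

Conversely, let $(\phi,A)$ be a solution with $\phi\in X^r_{s,b}[0,T]$, $\partial_t\phi\in X^r_{s-1,b}[0,T]$ and $A\in Y^r_{l,b}[0,T]$. Its half waves (\ref{half}) solve (\ref{sys}) with $G=A=\widetilde A$. By Step 1 above it suffices to show that they lie in the class of Theorem \ref{T1} on $[0,T']$ for each $T'<T$. For $A_\pm$ this follows from Proposition \ref{Plin}, because $j\in X^r_{l-1,0}[0,T]$ by (\ref{P1}) and (\ref{P2}).

For $\phi_+$ put $z=2i\Lambda_m\phi_+=(\partial_t+i\Lambda_m)\phi$, $\lambda=\jb\xi_m$ and $h=(T-T')/\jb\xi$. For $0\le t\le T'$ the spatial Fourier transforms satisfy
$$ \widehat z(t)=\Big(\widehat z(t)-\frac1h\int_0^he^{i\lambda t'}\widehat z(t+t')\,dt'\Big)+\frac{e^{i\lambda h}\widehat\phi(t+h)-\widehat\phi(t)}h\,. $$
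On the right insert any extensions of $z$ in $X^r_{s-1,b}$ and of $\phi$ in $X^r_{s,b}$. The result extends $z|_{[0,T']}$. With $\vartheta=h(\tau+\lambda)$, its space-time Fourier transform is
$$ \Big(1-\frac{e^{i\vartheta}-1}{i\vartheta}\Big)\widehat z+\frac{e^{i\vartheta}-1}h\,\widehat\phi=O\big(g\,(|\widehat z|+\jb\xi|\widehat\phi|)\big)\,,\qquad g=\min\Big(1,\frac{|\tau+\lambda|}{\jb\xi}\Big)\,. $$
We have $g\jb{\tau-|\xi|}\lesssim\jb{|\tau|-|\xi|}$. This is trivial for $\tau\ge0$, and for $\tau<0$ it follows from $\jb{\tau-|\xi|}\lesssim\jb{\tau+|\xi|}+\jb\xi$. Since $g\le g^b$, the extension belongs to $X^r_{s-1,b,+}$. Hence $\phi_+\in X^r_{s,b,+}[0,T']$. The same argument applied to $\overline\phi$ treats $\phi_-$.
\end{proof}

\end{document}
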